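# Recognizing powers of planar graphs is NP-complete

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove the conjecture of Dvořák, Lahiri and Moore that deciding whether a graph is the square of a planar graph is NP-complete. Hardness holds for every exponent $r\ge2$, for inputs of bounded degree, and under the promise that the input has either a planar $r$-th root or no $r$-th root at all. On bounded-degree inputs this gives a dichotomy for roots in any minor-closed class. The same method shows that recognizing $r$-th powers of graphs of treewidth at most 4, or of pathwidth at most 5, is NP-complete. It also shows that finding a square root with a feedback vertex set of size $k$ is W[1]-hard, answering a question of Golovach, Lima and Papadopoulos.

## 1. Introduction

The *$r$-th power* $H^r$ of a graph $H$ joins every two distinct vertices at distance at most $r$ in $H$. If $G=H^r$, then $H$ is an *$r$-th root* of $G$. For a graph class $\mathcal C$, the problem $\mathrm{Root}_r(\mathcal C)$ asks whether a given graph has an $r$-th root in $\mathcal C$.

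### Previous results

Motwani and Sudan [14] proved that recognizing squares is NP-complete, and Le and Nguyen [11] proved the same for every higher exponent. Several classes of sparse roots are tractable. Polynomial algorithms recognize squares of trees [13], squares of outerplanar graphs and of graphs of pathwidth at most 2 [6], and $r$-th powers of graphs of girth at least $2r+3$ [1].

Golovach, Heggernes, Kratsch, Lima and Paulusma [6] asked whether every sparse class of square roots is tractable. Dvořák, Lahiri and Moore [5] showed that it is not. They proved NP-completeness for *6-apex* roots, which become planar after deleting at most six vertices. The six apex vertices in their reduction have unbounded degree. They conjectured that the problem is NP-complete already for planar roots [5, Conjecture 1.3]. This differs from the problem in which the *input* is planar, which is solvable in linear time [13].

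Golovach, Lima and Papadopoulos [8] considered square roots that have maximum degree at most one after deleting $k$ vertices, and gave a fixed-parameter algorithm. They stated as open the case of roots that become forests after deleting $k$ vertices. To our knowledge, NP-hardness was also not known for roots of any fixed treewidth.

### New results

**Theorem 1.** Fix $r\ge2$. It is NP-hard to distinguish between

- graphs that have a planar $r$-th root of maximum degree at most 16, and
- graphs that have no $r$-th root.

This holds for inputs of maximum degree at most $18^r$, and at most 81 when $r=2$.

Thus $\mathrm{Root}_r(\mathcal C)$ is NP-hard for every class $\mathcal C$ containing the planar graphs of maximum degree at most 16. In particular, the conjecture of [5] holds.

**Corollary 2.** Fix $r\ge2$, $\Delta\ge18^r$ and a minor-closed class $\mathcal C$. On inputs of maximum degree at most $\Delta$, the problem $\mathrm{Root}_r(\mathcal C)$ is NP-complete if $\mathcal C$ contains all planar graphs, and is solvable in linear time otherwise.

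Without the degree bound, even bounded treewidth does not help.

**Theorem 3.** Fix $r\ge2$. Recognizing $r$-th powers of graphs of treewidth at most $k$ is NP-complete for every fixed $k\ge4$. The same holds for pathwidth at most $k$, for every fixed $k\ge5$.

**Theorem 4.** With parameter $k$, it is W[1]-hard to distinguish between

- graphs with a square root that becomes a disjoint union of paths after deleting $k$ vertices, and
- graphs with no square root.

In particular, deciding whether a graph has a square root with a feedback vertex set of size at most $k$ is W[1]-hard.

### Method

Our method resembles the idea behind the algorithm of Cochefert, Couturier, Golovach, Kratsch, Paulusma and Stewart [3], which uses the *recognizable edges* of [7]. A non-pendant edge of a square root that lies on no short cycle can be detected in the square, and it fixes the root around it. The remaining choices are confined to short cycles. For inputs of maximum degree at most 6, they show that the remaining pieces have bounded size.

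To construct hard instances, we plant forced edges to fix a planar skeleton, and we keep a controlled choice inside each of its designated 4-cycles. Adjacent 4-cycles then compete for a vertex that can be drawn on either side of their common edge. This replaces the apex vertices of [5]. As a by-product, recognizing squares is NP-complete on graphs of bounded degree, which was asked in [3].

The planted edges lie on pendant paths. These are the *tails* of Motwani and Sudan [14], which Adamaszek and Adamaszek [1] analysed for higher powers. Like earlier reductions [5, 14], we exploit the fact that vertices nonadjacent in a square cannot share a neighbour in its root.

## 2. Templates

This section reduces the analysis of $r$-th roots to conditions on distances at most two. Graphs are finite and simple. We write $d_H$ for distance, and $N_H(x)$ and $N_H[x]$ for open and closed neighbourhoods.

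A **template** consists of the following data.

- A graph $K$ on a vertex set $V$, with no isolated vertices.
- A set $P\subseteq V$ of **pinned** vertices. The other vertices are **free** and must form an independent set of $K$. The $K$-neighbours of a free vertex are its **anchors**. A **token** is a free vertex with exactly one anchor.
- A set of pairs of distinct vertices, called **demands**. No demand consists of two tokens.

Let $\delta$ be the shortest-path distance in $K$ after each demand is added as an edge of length 2. Then $\delta(x,y)=1$ exactly when $xy\in E(K)$. We say that $x$ **sees** $y$ if $\delta(x,y)\le2$. Equivalently, $d_K(x,y)\le2$ or $\{x,y\}$ is a demand.

Fix $r\ge2$ and put

$$
\ell(x)=\begin{cases} r&\text{if $x$ is pinned},\\ r-2&\text{if $x$ is a token},\\ 0&\text{otherwise.}\end{cases}
$$

For a graph $F$ on $V$, let $F^+$ be obtained by attaching a pendant path $x=x^0,x^1,\dots,x^{\ell(x)}$ at every vertex $x$. For pinned $h$, we call $h^1,\dots,h^r$ the **tail** of $h$.

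The template defines a graph $G_r$ on the vertices $x^i$, for $x\in V$ and $0\le i\le\ell(x)$. Distinct vertices $x^i,x^j$ are always adjacent, and for $x\ne y$,

$$
x^iy^j\in E(G_r)\iff i+j+\delta(x,y)\le r.
$$

This graph can be computed in polynomial time.

**Lemma 5 (building a root).** Let $X$ be a set of edges between free vertices, none joining two tokens, and let $F=K+X$. Suppose that:

- **(a)** the two vertices of each demand are at distance at most 2 in $F$;
- **(b)** each end of an edge of $X$ sees the other end and all anchors of the other end;
- **(c)** the ends of every path of length $q\in\{2,3\}$ in $(V,X)$ are at $\delta$-distance at most $q$.

Then $(F^+)^r=G_r$.

*Proof.* By (a), $d_F\le\delta$. We claim that the ends of every path of length $q\ge2$ in $F$ are at $\delta$-distance at most $q$.

Let $q=2$. The claim is clear if both edges are in $K$, and is (c) if both are in $X$. Otherwise the middle vertex is free and the $K$-edge leads to one of its anchors, so (b) applies.

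Let $q=3$. If the first or last edge is in $K$, apply the case $q=2$ to the other two edges. Otherwise both inner vertices are free, so all three edges are in $X$ and (c) applies. Longer paths split into paths of lengths 2 and 3, which proves the claim.

Hence $d_F(x,y)=\delta(x,y)$ unless $xy\in X$, in which case the two values are 1 and 2. In that case $\ell(x)+\ell(y)\le r-2$, so every pair $x^i,y^j$ is adjacent in both $(F^+)^r$ and $G_r$. ∎

**Lemma 6 (reading a root).** Every $r$-th root of $G_r$ contains a copy of a graph $F$ on $V$ such that:

- **(F1)** $N_F(h)=N_K(h)$ for every pinned vertex $h$;
- **(F2)** for every token $t$ and every $x\in V$, we have $d_F(t,x)\le2$ if and only if $t$ sees $x$.

If $r=2$, then (F2) holds for every $t\in V$.

*Proof.* Write $G=G_r$ and let $H^r=G$.

*Step 1: tails* (compare [1, Lemma 2.1]). Fix $h\in P$ and let $S=\{h^0,\dots,h^r\}$. By definition, for $0\le i\le r$,

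$$
N_G[h^{r-i}]=S\cup\{x^j: x\ne h,\ j+\delta(h,x)\le i\}. \tag{1}
$$

In particular, the ball of radius $r$ about $h^r$ in $H$ is $S$, which has $r+1$ vertices. It is not a whole component of $H$, because $h$ has a $G$-neighbour outside $S$. So for each $i\in\{0,\dots,r\}$ exactly one vertex $w_i$ has distance $i$ from $h^r$ in $H$. These vertices induce a path, and only $w_r$ has neighbours outside $S$. Therefore

$$
N_G[w_i]=S\cup\{z\notin S: d_H(w_r,z)\le i\}. \tag{2}
$$

Both (1) and (2) list the closed neighbourhoods of the vertices of $S$ in nondecreasing order under inclusion. Hence $N_G[w_i]=N_G[h^{r-i}]$ for all $i$, and the permutation $w_i\mapsto h^{r-i}$ of $S$ is an automorphism of $G$. After relabelling $H$ we may assume $w_i=h^{r-i}$.

The sets $S$ for different $h$ are disjoint, so we can do this for every $h\in P$. Every tail is then a pendant path of $H$. Comparing (1) and (2) gives

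$$
d_H(h,x^j)\le i\iff j+\delta(h,x)\le i
\qquad(h\in P,\ x\ne h,\ 0\le i\le r). \tag{3}
$$

Taking $i=1$ shows that $H[V]$ satisfies (F1).

Delete the tails from $H$. This changes no distance between the remaining vertices. If $r=2$, the remaining vertex set is $V$, and $F=H[V]$ is as required.

*Step 2: token paths.* Let $r\ge3$. The *level* of a vertex is its distance from $P$ in $H$. By (3), $x^j$ has level $j+1$ for every free $x$.

Fix a token $t$ and put $t^*=t^{r-2}$. For any other token $u$ and any $j\ge1$, we have $(r-2)+j+\delta(t,u)>r$. Consequently:

> $(*)$ The only vertices of level at least 2 within distance $r$ of $t^*$ are $t^1,\dots,t^{r-2}$.

A shortest path from $t^*$ to $P$ has length $r-1$ and descends one level at each step. By $(*)$, it starts with $t^{r-2},\dots,t^1$. Adjacent vertices differ in level by at most one. So, again by $(*)$, the only other edges at these vertices join $t^1$ to a nonempty set $R(t)$ of free vertices.

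The sets $R(t)$ are pairwise disjoint. Indeed, a vertex in $R(t)\cap R(u)$ with $u\ne t$ would give $d_H(t^*,u^1)\le r-1$, contrary to $(*)$.

Let $x\in R(t)$ and let $h$ be an anchor of $x$. Then $d_H(h,t^1)\le2$, so (3) shows that $h$ is the anchor of $t$. Thus $R(t)$ consists of tokens with the same anchor as $t$. By counting, $R(t)=\{\pi(t)\}$ for a permutation $\pi$ of the tokens that preserves anchors.

The path $t^1,\dots,t^{r-2}$ is therefore pendant at $\pi(t)$. For $x\in V$ we obtain

$$
d_{H[V]}(\pi(t),x)\le2\iff d_H(t^*,x)\le r\iff t\text{ sees }x.
$$

Extend $\pi$ to $V$ by the identity, and let $xy\in E(F)$ exactly when $\pi(x)\pi(y)\in E(H)$. Since $\pi$ preserves anchors, $F$ satisfies (F1). Moreover, $d_F(t,x)\le2$ exactly when $t$ sees $\pi(x)$. Two tokens see each other exactly when they have the same anchor, so $t$ sees $\pi(x)$ exactly when it sees $x$. This proves (F2). ∎

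## 3. Planar roots

### 3.1 The formula

We reduce from Planar 3-SAT [12]. An instance is a CNF formula with one to three distinct variables per clause, whose variable–clause incidence graph is planar. Fix a plane drawing of this graph.

Replace each variable having $q\ge3$ occurrences by copies $x_1,\dots,x_q$, one for each occurrence, in their cyclic order. Add the clauses $\neg x_i\vee x_{i+1}$, with indices modulo $q$. This standard step preserves satisfiability and planarity, and increases the size by a constant factor.

In the resulting formula $\varphi$, every variable occurs at most three times, and at most twice with each sign.

### 3.2 The template

**Skeleton.** Replace each node of the incidence graph by a small 4-cycle, called a *variable cell* or a *clause cell*. Mark the sides of each variable cell alternately *positive* and *negative*.

Assign the edges at each node to distinct sides of its cell, respecting their cyclic order. At a variable, give each occurrence a side of its own sign. This is possible: with three occurrences, the two of equal sign take opposite sides, and one of the two remaining sides gives the correct cyclic order.

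Suppose an incidence edge is assigned the sides $(u,v)$ and $(u',v')$, each listed clockwise on its own cell. Add the edges $uv'$ and $vu'$ along the incidence edge. The 4-cycle $uvu'v'$ is a *connector cell*.

The resulting *skeleton* is a plane graph, and all its vertices are pinned. Every cell is an induced 4-cycle bounding its own face. Two cells meet in nothing, in one vertex, or in one side.

Name the corners of each cell $h_1,h_2,h_3,h_4$ in cyclic order. In a connector, choose the names so that $\{h_2,h_4\}=\{u,u'\}$. This choice matters only for the degree bound.

**Ears.** For each side of a variable cell, and each side shared by a clause cell and a connector, add one free vertex anchored at the two ends of that side. Call it an *ear*. A shared side has just one ear, common to both cells. Within a cell, $e_{ij}$ denotes the ear on the side $h_ih_j$, if there is one. We always take $i\in\{1,3\}$ and $j\in\{2,4\}$.

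**Inside a cell.** Each cell receives the following vertices and demands of its own:

- four tokens $t_1,\dots,t_4$, anchored at $h_1,\dots,h_4$ respectively;
- two free vertices $a_1,a_3$, called *rungs*, each anchored at $h_2$ and $h_4$;
- in clause and connector cells only, a third rung $a_0$ with the same anchors;
- the four demands $\{t_1,a_1\}$, $\{t_3,a_3\}$, $\{t_2,h_4\}$ and $\{t_4,h_2\}$.

This completes the template. Each token lies in exactly one demand, whose other member we call its *goal*. We will repeatedly use the following fact.

> $(\dagger)$ A token anchored at $h$ sees exactly its goal and the vertices of $N_K[h]$.

### 3.3 A root gives a satisfying assignment

Suppose that $G_r$ has an $r$-th root, not necessarily planar. Take $F$ from Lemma 6. Say that a cell **claims** its ear $e_{ij}$ if this ear is adjacent in $F$ to both $t_i$ and $a_i$.

**Claim 1.** In every cell, each of $t_2,t_4$ is adjacent in $F$ to a rung of that cell. No rung is adjacent to both.

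*Proof.* By (F1) and (F2), $t_2$ and $h_4$ are nonadjacent and have a common neighbour $w$. The only pinned neighbour of $t_2$ is $h_2$, which is not adjacent to $h_4$. So $w$ is free, and it is anchored at $h_4$ by (F1). Since $t_2$ sees $w$, $(\dagger)$ shows that $w$ is also anchored at $h_2$. The only free vertices with both these anchors are the rungs of this cell.

The argument for $t_4$ is symmetric. Finally, $t_2$ does not see $t_4$, so they have no common neighbour. ∎

**Claim 2.** Let $i\in\{1,3\}$ and $j\in\{2,4\}$. If $t_ja_i\in E(F)$, then $e_{ij}$ exists and the cell claims it.

*Proof.* The token $t_i$ sees $a_i$ but not $t_j$. Hence $t_ia_i\notin E(F)$, and $t_i,a_i$ have a common neighbour $e$. This vertex is free, because the only pinned neighbour of $t_i$ is $h_i$, which is not adjacent to $a_i$.

Both $t_i$ and $t_j$ are within distance 2 of $e$, and $e$ is the goal of neither. By $(\dagger)$, $e$ is anchored at both $h_i$ and $h_j$. These anchors are adjacent, so $e$ is the ear $e_{ij}$. ∎

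**Claim 3.** No ear is claimed by two cells.

*Proof.* Suppose that distinct cells $C$ and $C'$ claim the ear $e$ on a side $uv$. Then $e$ is adjacent to a token $t$ of $C$, anchored at $u$, say. It is also adjacent to the token and the rung by which $C'$ claims it. One of these two vertices is anchored at $v$ and not at $u$. That vertex is within distance 2 of $t$, and it is not the goal of $t$. This contradicts (F2) and $(\dagger)$. ∎

A variable cell has only the rungs $a_1$ and $a_3$. By Claims 1 and 2, it claims $e_{12}$ and $e_{34}$, or it claims $e_{14}$ and $e_{32}$. So **a variable cell claims both positive ears or both negative ears**.

In any other cell, at most one of $t_2,t_4$ is adjacent to $a_0$, so one of them is adjacent to $a_1$ or $a_3$. So **every clause or connector cell claims at least one ear**.

Set a variable to true if its cell claims both negative ears, and to false otherwise. Then each variable cell claims both ears whose sign is that of its false literal.

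Consider a clause cell and an ear that it claims. By Claim 3, the connector sharing this ear must claim its only other ear, which lies on a variable cell. By Claim 3 again, the variable cell does not claim that ear. The corresponding literal is therefore true. Hence $\varphi$ is satisfied.

### 3.4 A satisfying assignment gives a planar root

Given a satisfying assignment, let the cells *select* ears as follows.

- A variable cell selects the two ears whose sign is that of its false literal.
- A clause cell selects the ear of one true literal.
- A connector selects its ear on the variable cell if its literal is true, and its ear on the clause cell otherwise.

No ear is selected twice. For each cell and each ear $e_{ij}$ that it selects, put into $X$ the three edges of the path

$$
t_i,\ e_{ij},\ a_i,\ t_j.
$$

A clause or connector cell selects exactly one ear $e_{ij}$. In such a cell, also add the edges $t_{i'}a_{i'}$ and $t_{j'}a_0$, where $\{i,i'\}=\{1,3\}$ and $\{j,j'\}=\{2,4\}$.

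A variable cell selects ears on opposite sides, so all these paths and edges are vertex-disjoint. No edge joins two tokens. We check the conditions of Lemma 5.

**(a)** Each of $t_1,t_3$ is joined to its goal directly or through an ear. Each of $t_2,t_4$ reaches its goal through a rung.

**(b)** There are four kinds of edge. Recall that $h_1$ and $h_3$ are each adjacent to both $h_2$ and $h_4$.

- For $t_ie_{ij}$, the ends share the anchor $h_i$, and $t_i$ sees $h_j$ through $h_i$.
- For $e_{ij}a_i$, the ends share the anchor $h_j$. The ear sees $h_2$ and $h_4$ through $h_i$, and $a_i$ sees $h_i$ through $h_j$.
- For $t_ja$ with $j\in\{2,4\}$ and $a$ a rung, the ends share the anchor $h_j$. The other anchor of $a$ is the goal of $t_j$.
- For $t_ia_i$ with $i\in\{1,3\}$, the ends form a demand. The token sees $h_2$ and $h_4$ through $h_i$, and $a_i$ sees $h_i$ through $h_2$.

**(c)** The pair $\{t_i,a_i\}$ is a demand. The vertices $e_{ij}$ and $t_j$ share an anchor. Finally, $t_i,h_i,h_j,t_j$ is a path of length 3 in $K$.

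Thus $H=(K+X)^+$ is an $r$-th root of $G_r$.

**Planarity.** Start with the plane skeleton. Inside each cell, draw the paths $h_2a_1h_4$, $h_2a_0h_4$ (if $a_0$ exists) and $h_2a_3h_4$, in this order from $h_1$ to $h_3$. For each $i\in\{1,3\}$ there is now a face bounded by $h_i,h_2,a_i,h_4$.

If the cell selects an ear $e_{ij}$, draw it in that face and join it to $h_i$, $h_j$ and $a_i$. Otherwise draw the path $h_i,t_i,a_i$ in that face. No ear is drawn twice.

Each vertex of $V$ not yet drawn has exactly two neighbours in $K+X$, and these are already drawn and adjacent:

- an unselected ear is adjacent to the ends of its side;
- a remaining token $t_i$ with $i\in\{1,3\}$ is adjacent to $h_i$ and a selected ear $e_{ij}$;
- a token $t_j$ with $j\in\{2,4\}$ is adjacent to $h_j$ and a rung.

Draw each such vertex alongside the edge joining its neighbours. Then add the pendant paths. This gives a plane drawing of $H$.

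### 3.5 Degrees

A pinned vertex lies in one variable or clause cell and in at most two connectors. By the naming convention, it is $h_2$ or $h_4$ in at most one connector. It therefore has at most 4 skeleton neighbours, and it anchors at most 2 ears, 3 tokens and 6 rungs. With its tail, it has degree at most 16 in both $K^+$ and $H$. Every other vertex of $H$ has degree at most 4.

The following bounds hold whether or not $\varphi$ is satisfiable. Adding the demands to $K^+$ as ordinary edges gives a graph of maximum degree at most 18 whose $r$-th power contains $G_r$. So $G_r$ has maximum degree at most $18^r$.

For $r=2$, the $G_2$-neighbours of a pinned vertex $h$ consist of:

- at most 16 neighbours in $K^+$;
- at most $4\cdot15$ further neighbours of its skeleton neighbours;
- the vertex $h^2$;
- at most 2 opposite corners, reached through rungs;
- at most 2 tokens whose goal is $h$.

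The total is at most 81. Every other vertex has at most two neighbours in $K^+$ and lies in at most one demand, so its degree in $G_2$ is at most 33. This proves Theorem 1. ∎

### 3.6 Consequences

*Proof of Corollary 2.* A minor-closed class has finitely many forbidden minors and can be recognized in polynomial time [15]. So the problem is in NP. If $\mathcal C$ contains all planar graphs, Theorem 1 gives hardness.

The other case is the treewidth argument of [3, 6]. If $\mathcal C$ omits a planar graph, its members have treewidth at most some constant $w$ [15]. A root of $G$ is a subgraph of $G$, so it has maximum degree at most $\Delta$. Every yes-instance therefore has treewidth at most $(w+1)\Delta^{\lfloor r/2\rfloor+1}$ [6]. This bound can be tested in linear time [2].

The existence of an edge set that forms an $r$-th root and avoids the forbidden minors of $\mathcal C$ is expressible in monadic second-order logic. Courcelle's theorem [4] decides it in linear time on graphs of bounded treewidth. ∎

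**Remark.** For fixed $r$, the graph $G_r$ has size linear in $\varphi$. The reduction from 3-SAT to Planar 3-SAT is quadratic [12]. So, under the Exponential Time Hypothesis and by the sparsification lemma [9], $n$-vertex $r$-th powers of planar graphs cannot be recognized in time $2^{o(\sqrt n)}$.

## 4. Roots of bounded treewidth

The remaining reductions start from Unary Bin Packing. An instance has items of positive integer sizes $z_1,\dots,z_n$ and $m\ge2$ bins of capacity $b$, with all numbers written in unary. The question is whether the items fit into the bins. This problem is NP-complete, and it is W[1]-hard with parameter $m$ [10].

*Proof of Theorem 3.* Both problems are in NP. Fix $k\ge4$. We construct a template with two properties:

- if a packing exists, then $G_r$ has an $r$-th root of treewidth at most $k$ and pathwidth at most $\max(k,5)$;
- otherwise, every $r$-th root of $G_r$ has a $K_{k+2}$ minor, and so has treewidth and pathwidth greater than $k$.

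**The template.** The pinned vertices are $u,v,s_1,\dots,s_m,g_1,\dots,g_n$, together with disjoint sets $Q_1,\dots,Q_{m-1}$ of $k-2$ further vertices each. For each $j<m$, make both

$$
Q_j\cup\{u,v,s_j\}\quad\text{and}\quad Q_j\cup\{u,v,s_{j+1}\}
$$

cliques. Join each $g_i$ to $u$. The free vertices and demands are:

- for each bin $j$, $b$ *slots* anchored at $u,v,s_j$;
- for each item $i$, $z_i$ *units* anchored at $u,g_i$;
- for each unit $y$, a token $t_y$ anchored at $v$, and the demand $\{t_y,y\}$.

The token $t_y$ sees exactly $N_K[v]\cup\{y\}$.

**Suppose that no packing exists.** Take any $r$-th root of $G_r$ and the graph $F$ from Lemma 6. Let $y$ be a unit of item $i$. The token $t_y$ sees $y$ but not $g_i$. So $t_y$ and $y$ are nonadjacent in $F$ and have a common neighbour $\sigma(y)$.

They share no anchor, so $\sigma(y)$ is free. It is seen by $t_y$ and differs from $y$, so it is a slot or a token. No token other than $t_y$ sees $y$, so $\sigma(y)$ is a slot. The map $\sigma$ is injective, because $t_y$ sees no unit other than $y$.

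As there is no packing, $\sigma$ sends two units $y,y'$ of some item $i$ to slots of different bins $j<j'$. Then $F$ contains the path

$$
s_j,\ \sigma(y),\ y,\ g_i,\ y',\ \sigma(y'),\ s_{j'}.
$$

If $j'>j+1$, extend it back to $s_{j+1}$, alternating between vertices of $Q_{j'-1},\dots,Q_{j+1}$ and the vertices $s_{j'-1},\dots,s_{j+1}$. We obtain an $s_j$–$s_{j+1}$ path avoiding the $k$-clique $Q_j\cup\{u,v\}$. Both ends are adjacent to every vertex of this clique. Contracting the path to an edge gives $K_{k+2}$.

**Suppose that a packing exists.** Map the units injectively to slots by a map $\sigma$, so that each item uses only slots of its own bin. Let $X$ consist of the paths $y,\sigma(y),t_y$.

Conditions (a) and (c) of Lemma 5 are immediate. For (b), the vertices $y,\sigma(y)$ and all their anchors lie in $N_K[u]$. Likewise, $t_y,\sigma(y)$ and all their anchors lie in $N_K[v]$. Hence $H=(K+X)^+$ is an $r$-th root of $G_r$.

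Put $J=H-\{u,v\}$. Every block of $J$ is one of the following:

- a single edge;
- the graph on $Q_j\cup\{s_j,s_{j+1}\}$, which is $K_k$ minus an edge and has treewidth $k-2$;
- a union of internally disjoint $s_j$–$g_i$ paths, which has treewidth at most 2.

So $J$ has treewidth at most $k-2$, and $H$ has treewidth at most $k$.

For pathwidth, *sweeping* a path means listing bags that contain its consecutive pairs of vertices. First sweep the tails of $u$ and $v$. Then do the following for $j=1,\dots,m$.

1. Keep $s_j$ in every bag. Sweep its tail, and list the unused slots of bin $j$ one at a time.
2. For each item $i$ in bin $j$, keep both $s_j$ and $g_i$. Sweep the tail of $g_i$ and, for each unit $y$ of the item, the path $y,\sigma(y),t_y^0,\dots,t_y^{r-2}$.
3. If $j<m$, write $Q_j=\{q_1,\dots,q_{k-2}\}$. For $p=1,\dots,k-3$, keep $s_j,q_1,\dots,q_{p-1}$ and sweep $q_p^r,\dots,q_p^0$. Then list the bags $Q_j\cup\{s_j\}$ and $Q_j\cup\{s_{j+1}\}$. Finally keep $s_{j+1}$ and sweep $q_{k-2}^0,\dots,q_{k-2}^r$.

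This is a path decomposition of $J$ with bags of size at most $\max(k-1,4)$. Adding $u$ and $v$ to every bag shows that $H$ has pathwidth at most $\max(k,5)$. ∎

## 5. Square roots with a small feedback vertex set

*Proof of Theorem 4.* Take an instance of Unary Bin Packing, and let $r=2$ and $k=3m+3$.

**The template.** There are $k$ pinned vertices, namely $u_{j,c}$ and $w_c$ for $1\le j\le m$ and $c\in\mathbb Z_3$. The vertices $u_{j,c}$ form a clique. Each $w_c$ is joined to $u_{1,c},\dots,u_{m,c}$. The free vertices and demands are as follows.

- Bin $j$ has $b$ *slots*, each anchored at $u_{j,0},u_{j,1},u_{j,2}$.
- Item $i$ has *beads* $y_{i,0},\dots,y_{i,z_i}$. The bead $y_{i,p}$ has *colour* $c=p\bmod3$ and is anchored at $w_c,u_{1,c},\dots,u_{m,c}$.
- Item $i$ has the $z_i$ demands $\{y_{i,p-1},y_{i,p}\}$, for $1\le p\le z_i$.

There are no tokens. The definitions give four facts.

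1. Every bead sees every slot.
2. Two slots see each other exactly when they belong to the same bin.
3. Two beads see each other exactly when they have the same colour or form a demand.
4. A bead sees $w_c$ exactly when its colour is $c$.

Any three consecutive beads have distinct colours. So, by fact 3, *no third bead sees both beads of a demand*.

**A root gives a packing.** Take $F$ from Lemma 6. Since $r=2$, (F2) holds for all vertices. The two beads of a demand have different colours, so by fact 4 they are nonadjacent in $F$. They therefore have a common neighbour. It is not pinned, since they share no anchor, and it is not a third bead. Hence it is a slot, and we assign one such slot to the demand.

Distinct demands receive distinct slots, since otherwise a third bead would see both beads of a demand. The slots of two consecutive demands of an item have a common neighbour, so by fact 2 they belong to the same bin. Thus item $i$ receives $z_i$ slots from a single bin, and we have a packing.

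**A packing gives a root.** Assign distinct slots to the demands, with each item using slots of its own bin. Let $X$ join each assigned slot to both beads of its demand. Condition (a) of Lemma 5 is clear.

Every free vertex sees all the $u_{j,c}$, and every slot sees all the $w_c$. Together with fact 1, this gives (b).

The ends of a path of length 2 in $(V,X)$ form a demand or are slots of the same bin. The ends of a path of length 3 are a bead and a slot. This gives (c).

So $(K+X)^+$ is a square root of $G_2$. Deleting its $k$ pinned vertices leaves the tails, one path for each item, and the unused slots as isolated vertices. The reduction takes polynomial time and $k$ depends only on $m$, which proves the theorem. ∎

## 6. Open problems

Our results leave open the recognition of squares of graphs of treewidth at most 2 or at most 3, and of pathwidth at most 3 or at most 4. We have not optimized the degree bounds. Assuming $\mathrm P\ne\mathrm{NP}$, the least input degree at which recognizing squares is NP-complete lies between 7 and 81, by [3] and Theorem 1.
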